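\documentclass{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage{dsfont}

\DeclareMathOperator{\voi}{VoI}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{remark}{Remark}

\begin{document}
\title[The Limits of Global Optimality]{Value of Information in Feedback Control:\\ The Limits of Global Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the rate-regulation tradeoff, an event trigger and a controller jointly minimize a weighted sum of the packet rate and the quadratic regulation cost of a Gauss--Markov process. Soleymani, Baras, Hirche, and Johansson stated that, in every dimension, a globally optimal solution is given by a symmetric trigger based on the value of information and a certainty-equivalent controller based on a linear estimator. We show that this statement is false in general, so no proof of it at full strength can be given. It holds for all systems of state dimension $n$ and horizon $N$ if and only if $n=1$ or $N\leq 2$. For all other $n$ and $N$, we exhibit a system in which the proposed controller is suboptimal whatever the trigger. For the valid cases, we give short proofs. We also prove, by a backward induction, a corrected theorem that holds for every system: a deterministic threshold trigger and a certainty-equivalent controller are globally optimal, provided that the controller may add precomputed offsets to its input while no packet arrives.

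\smallskip
\noindent \textbf{Keywords.}
counterexample, event-triggered control, globally optimal solutions, networked control systems, rate-regulation tradeoff, value of information.
\end{abstract}

\maketitle

\section{Introduction}
When a sensor pays for each packet it sends to a controller, the best achievable performance is described by a tradeoff between the packet rate and the regulation cost. The difficulty in this tradeoff is that silence is informative. What the controller should do in the absence of a packet depends on the triggering policy, and the best triggering policy depends in turn on the controller. The main theorem of \cite{global} states that, for Gauss--Markov processes of any dimension, nothing is lost if the controller simply propagates its last estimate through the model. Our goal is to reduce this question to its simplest form and to answer it. The reduction gives short proofs where the theorem is true, and it also leads to a counterexample to the theorem as stated.

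We begin with the earlier work on which we draw, and then summarize our results.

\subsection{Related Work}
One line of work proves the optimality of symmetric policies by rearrangement. Hajek \emph{et al.}~\cite{hajek} used majorization to find jointly optimal paging and registration policies for random walks. Lipsa and Martins~\cite{lipsa} proved that a symmetric threshold trigger and a Kalman-like estimator are jointly optimal for a scalar Gauss--Markov process, and Nayyar \emph{et al.}~\cite{nayyar} treated vector processes with rotational symmetry. More recently, Etcibasi \emph{et al.}~\cite{etcibasi} studied the optimality of symmetric policies in scalar regulation. Our proof for scalar and isotropic systems uses the idea of \cite{hajek,lipsa,nayyar}, applied to value functions instead of conditional densities.

A second line of work allows the estimator to be biased. Molin and Hirche~\cite{molin2017} optimized the bias iteratively, and showed that asymmetric policies can be better when the noise is bimodal. Park and Martins~\cite{park} decomposed a multi-dimensional estimation problem into two-player optimal stopping problems, and proved that jointly optimal solutions exist. Our corrected theorem adapts this decomposition to control. There we also use the observation of Molin and Hirche~\cite{molin2013} that certainty equivalence holds once the trigger is expressed in variables that the inputs do not affect.

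A third line of work concerns vector processes without rotational symmetry. Soleymani \emph{et al.}~\cite{voi} characterized a Nash equilibrium in terms of the value of information, and this is the profile asserted in \cite{global} to be globally optimal. For a fixed controller structure in continuous time, Andr\'en \emph{et al.}~\cite{andren} found numerically that the optimal region of silence can be nonconvex. Such nonconvexity drives our counterexample. We are not aware of an earlier counterexample to the theorem of \cite{global}.

\subsection{Overview and Outline}
We prove three results. Theorem~\ref{thm:counter} shows that the statement of \cite{global} fails for some system whenever $n\geq2$ and $N\geq3$. Theorem~\ref{thm:general} gives a globally optimal solution for every system. Theorem~\ref{thm:valid} shows that this solution is the one proposed in \cite{global} when $n=1$, when $N\leq2$, or when the system is isotropic. The first two results use only the Kalman filter and dynamic programming. The third also uses classical inequalities, which are stated in the Appendix. No result of \cite{global} or \cite{voi} is used.

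Section~\ref{sec2} recalls the problem and the statement in question, Section~\ref{sec3} contains the results and their proofs, and Section~\ref{sec4} concludes.

\subsection{Preliminaries}
We write $\mathbb{N}_{[i,j]}$ for the integers from $i$ to $j$, $|z|$ for the Euclidean norm, $a_+$ for $\max\{a,0\}$, and $\mathcal{N}(m,M)$ for the Gaussian law with mean $m$ and possibly singular covariance $M$. For a set $\mathcal{E}\subset\mathbb{R}^n$ of finite volume, $\mathcal{E}^*$ is the ball of equal volume centered at the origin. For a function $f\geq0$ vanishing at infinity, $f^*$ is its symmetric decreasing rearrangement. A function $q\geq0$ is log-concave if $\log q$ is concave with values in $[-\infty,\infty)$. A policy profile is globally optimal if no admissible profile has a smaller loss.

\section{Rate-Regulation Tradeoff}\label{sec2}
We use the model of \cite{global} without change. For $k\in\mathbb{N}_{[0,N]}$, the state $x_k\in\mathbb{R}^n$, the input $u_k\in\mathbb{R}^m$, and the output $y_k\in\mathbb{R}^p$ satisfy
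\begin{align*}
x_{k+1}=A_kx_k+B_ku_k+w_k,\qquad y_k=C_kx_k+v_k.
\end{align*}
The vectors $x_0\sim\mathcal{N}(m_0,M_0)$, $w_k\sim\mathcal{N}(0,W_k)$, and $v_k\sim\mathcal{N}(0,V_k)$ are independent, with $W_k\succ0$ and $V_k\succ0$. At time $k$, the event trigger selects $\delta_k\in\{0,1\}$. If $\delta_k=1$, its estimate $\check{x}_k:=\E[x_k|\mathcal{I}^e_k]$ reaches the controller at time $k+1$, and otherwise nothing does. The information $\mathcal{I}^c_k$ of the controller consists of the packets received up to time $k$ and the decisions $\delta_j,u_j$ with $j<k$. The information $\mathcal{I}^e_k$ of the event trigger consists of $\mathcal{I}^c_k$ and $y_0,\dots,y_k$.

A triggering policy $\pi$ and a control policy $\mu$ are sequences of Borel stochastic kernels for $\delta_k$ given $\mathcal{I}^e_k$ and for $u_k$ given $\mathcal{I}^c_k$. We realize each kernel as a Borel function of its argument and of an independent uniform random variable, which we call a seed. The loss to be minimized is
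\begin{align*}
\Phi(\pi,\mu):=\frac{1}{N+1}\E\sum_{k=0}^{N}\Big[(1-\lambda)\ell_k\delta_k+\lambda\big(x_{k+1}^TQ_{k+1}x_{k+1}+u_k^TR_ku_k\big)\Big],
\end{align*}
where $\lambda\in(0,1)$, $\ell_k\geq0$, $Q_k\succeq0$, and $R_k\succ0$. Put $\theta_k:=\ell_k(1-\lambda)/\lambda$. Starting from $S_{N+1}:=Q_{N+1}$, define
\begin{equation}\label{eq:riccati}
\begin{aligned}
\Lambda_k&:=B_k^TS_{k+1}B_k+R_k,& L_k&:=\Lambda_k^{-1}B_k^TS_{k+1}A_k,\\
\Gamma_k&:=L_k^T\Lambda_kL_k,& S_k&:=Q_k+A_k^TS_{k+1}A_k-\Gamma_k.
\end{aligned}
\end{equation}
Let $\varsigma_k:=|\Lambda_k^{1/2}(u_k+L_kx_k)|^2$, with $\varsigma_{N+1}:=0$ and $\Gamma_{N+1}:=0$. Finally, let $\hat{x}_k:=\E[x_k|\mathcal{I}^c_k]$ and $\tilde{e}_k:=\check{x}_k-\hat{x}_k$. The main theorem of \cite{global} reads as follows.

\begin{statement}\label{st}
There is a globally optimal profile with $\delta_k=\mathds{1}_{\voi_k\geq0}$ and $u_k=-L_k\hat{x}_k$ for $k\in\mathbb{N}_{[0,N]}$, where $\hat{x}_0=m_0$ and
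\begin{align}
\voi_k&=\tilde{e}_k^TA_k^T\Gamma_{k+1}A_k\tilde{e}_k-\theta_k+\varrho_k,\label{eq:voi}\\
\hat{x}_{k+1}&=A_k\hat{x}_k+B_ku_k+\delta_kA_k\tilde{e}_k.\label{eq:filter}
\end{align}
Here $\varrho_k=\E[V^e_{k+1}|\mathcal{I}^e_k,\delta_k=0]-\E[V^e_{k+1}|\mathcal{I}^e_k,\delta_k=1]$ is an even function of $\tilde{e}_k$, and $V^e_k$ is the least value of $\E[\sum_{j=k}^N(\theta_j\delta_j+\varsigma_{j+1})|\mathcal{I}^e_k]$ that the event trigger can achieve against this control policy.
\end{statement}

\begin{remark}\label{rem:mu}
Under any profile, both decision makers can compute
\begin{align*}
\bar{x}_0:=m_0,\qquad \bar{x}_{k+1}:=A_k\bar{x}_k+B_ku_k+\delta_kA_k(\check{x}_k-\bar{x}_k).
\end{align*}
Equation (\ref{eq:filter}) says that $\hat{x}_k=\bar{x}_k$. Statement~\ref{st} therefore asserts, in particular, that the control policy $\mu^\star$ defined by $u_k=-L_k\bar{x}_k$ belongs to a globally optimal profile.
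\end{remark}

\section{Global Optimality Analysis}\label{sec3}
We first remove the process and its inputs from the problem. Let $\xi_k\sim\mathcal{N}(0,\Sigma_k)$ be the correction made by the Kalman filter at time $k$ (see Lemma~\ref{lem:kalman} in the Appendix). These vectors are independent and do not depend on the policies. Define
\begin{align*}
z_k:=\check{x}_k-\bar{x}_k,\qquad H_k:=\Lambda_{k+1}^{1/2}L_{k+1}A_k,\qquad d_{k-1}:=-\Lambda_k^{1/2}(u_k+L_k\bar{x}_k).
\end{align*}
The event trigger knows $z_k$ at time $k$. Choosing $u_{k+1}$ is the same as choosing the \emph{offset} $d_k$ on the basis of $\mathcal{I}^c_{k+1}$, and $\mu^\star$ is the policy whose offsets are all zero.

\begin{lemma}\label{lem:reduce}
Under every profile, $z_0=\xi_0$ and
\begin{align}\label{eq:z}
z_{k+1}=(1-\delta_k)A_kz_k+\xi_{k+1}.
\end{align}
Moreover, $(N+1)\Phi/\lambda$ differs by a constant independent of the profile from
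\begin{align*}
\Psi:=\E\Big[|d_{-1}|^2+\theta_N\delta_N+\sum_{k=0}^{N-1}\Big(\theta_k\delta_k+\big|(1-\delta_k)H_kz_k-d_k\big|^2\Big)\Big].
\end{align*}
\end{lemma}

\begin{proof}
Subtracting the recursion for $\bar{x}_k$ from that for $\check{x}_k$ gives (\ref{eq:z}). Both $\Phi$ and $\Psi$ are infinite unless all inputs are square integrable, so we assume that they are. By (\ref{eq:riccati}),
\begin{align*}
\E\big[x_{k+1}^TS_{k+1}x_{k+1}+u_k^TR_ku_k\big]=\E\big[x_k^T(S_k-Q_k)x_k+\varsigma_k+w_k^TS_{k+1}w_k\big].
\end{align*}
Summing over $k$ shows that $(N+1)\Phi/\lambda$ is $\E\sum_{k=0}^N(\theta_k\delta_k+\varsigma_k)$ plus a constant. With $\check{e}_k:=x_k-\check{x}_k$, we have $x_{k+1}-\bar{x}_{k+1}=(1-\delta_k)A_kz_k+A_k\check{e}_k+w_k$, and hence
\begin{align}\label{eq:stage}
\varsigma_{k+1}=\big|(1-\delta_k)H_kz_k-d_k+\Lambda_{k+1}^{1/2}L_{k+1}(A_k\check{e}_k+w_k)\big|^2.
\end{align}
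By Lemma~\ref{lem:kalman}, the vector $A_k\check{e}_k+w_k$ has zero mean, does not depend on the policies, and is independent of $(\delta_k,z_k,d_k)$. It therefore adds only a constant to $\E\varsigma_{k+1}$. In the same way, $\E\varsigma_0$ is $\E|d_{-1}|^2$ plus a constant.
\end{proof}

Our first theorem shows that zero offsets need not be optimal.

\begin{theorem}\label{thm:counter}
For every $n\geq2$ and $N\geq3$, there are a single-input system and a deterministic profile $(\pi',\mu')$ such that
\begin{align*}
\Phi(\pi',\mu')<\inf_{\pi}\Phi(\pi,\mu^\star).
\end{align*}
In particular, Statement~\ref{st} is false for this system.
\end{theorem}

\begin{remark}
In the example below, the optimal region of silence at time $0$ is a cross in the plane. A diagonal line through the center of a cross meets both arms in essentially the same segment, whereas a parallel line off the center meets them in two disjoint segments. Given silence, the difference of the two coordinates is therefore more likely to be near $3$ than near $0$. The last stage rewards an accurate guess of this difference, and so the controller should not guess $0$.
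\end{remark}

\begin{proof}
We specify the system, compute the best response to $\mu^\star$, and then improve on the resulting profile. Let $n=2$ and $N=3$ until the final step.

In the first step, we choose the data. Put $\tau:=10^6$, $\kappa:=10^{11}$, $\sigma:=10^{23}$, and
\begin{align*}
h_0:=(1,\,0),\qquad h_1:=(0,\,10),\qquad h_2:=(\kappa,\,-\kappa).
\end{align*}
Take $\lambda=1/2$, so that $\theta_k=\ell_k$, and $(\ell_0,\ell_1,\ell_2,\ell_3)=(101,\,\tau+100,\,\tau,\,1)$. Take $A_k=I$, $B_0=0$, $Q_0=0$, $R_0=1$, $Q_4=\sigma I$, and, for $k=0,1,2$,
\begin{align*}
B_{k+1}=h_k^T,\qquad Q_{k+1}=h_k^Th_k,\qquad R_{k+1}=\sigma^2-\sigma|h_k|^2>0.
\end{align*}
For $k=2,1,0$ in turn, (\ref{eq:riccati}) gives $\Lambda_{k+1}=\sigma^2$, $L_{k+1}=h_k/\sigma$, and $S_{k+1}=\sigma I$. Thus $H_k=h_k$. For the noises and the sensor, take $m_0=0$, $W_k=10^4I$, and
\begin{gather*}
M_0=V_0=2\cdot10^4I,\qquad V_1=(4\cdot10^{10}-2\cdot10^4)I,\qquad V_2=V_3=I,\\
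C_0=I,\qquad C_1=\diag(1,0),\qquad C_2=C_3=0.
\end{gather*}
Lemma~\ref{lem:kalman} gives $\Sigma_0=10^4I$, $M_1=2\cdot10^4I$, $\Sigma_1=\diag(10^{-2},0)$, and $\Sigma_2=0$. We can thus write $\xi_0=(\alpha,\beta)^T$, $\xi_1=(\zeta,0)^T$, and $\xi_2=0$, where $\alpha,\beta,\zeta$ are independent centered Gaussian variables with standard deviations $100$, $100$, and $0.1$.

In the second step, we compute best responses. For $t\in\mathbb{R}$, let $\mu^t$ be the control policy that uses $d_2=\kappa t$ when $\delta_0=\delta_1=\delta_2=0$, and zero offsets in every other case. Note that $\mu^0=\mu^\star$. Against $\mu^t$, it is optimal to take $\delta_3=0$.

Suppose that $\delta_0=0$. At time $1$, the event trigger knows $z_1=(\alpha+\zeta,\beta)^T$, and no further noise enters $\Psi$. It can transmit at time $1$, after which $z_2=0$ and no further cost arises, or transmit at time $2$, or never transmit. The respective contributions to $\Psi$ from time $1$ on are
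\begin{align*}
\tau+100,\qquad 100\beta^2+\tau,\qquad 100\beta^2+\kappa^2(\alpha-\beta+\zeta-t)^2.
\end{align*}
The mean over $\zeta$ of the least of these is $\tau+100\min\{\beta^2,1\}-g_t(\alpha,\beta)$, where
\begin{align*}
g_t(\alpha,\beta):=\E_\zeta\big(\tau-100(\beta^2-1)_+-\kappa^2(\alpha-\beta+\zeta-t)^2\big)_+.
\end{align*}
If instead $\delta_0=1$, the same calculation applies with $\alpha$, $\beta$, and $t$ replaced by $0$. Hence, given $\xi_0$, the least total cost is
\begin{equation}\label{eq:twocosts}
\begin{aligned}
&\alpha^2+\tau+100\min\{\beta^2,1\}-g_t(\alpha,\beta)&&\text{if }\delta_0=0,\\
&101+\tau-g_0(0,0)&&\text{if }\delta_0=1.
\end{aligned}
\end{equation}
Against $\mu^0$, it is therefore optimal to be silent at time $0$ exactly on the set
\begin{align*}
\mathcal{S}:=\big\{(\alpha,\beta):\ \alpha^2+100\min\{\beta^2,1\}+g_0(0,0)-g_0(\alpha,\beta)<101\big\}.
\end{align*}
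Let $\pi^t$ be silent at time $0$ exactly on $\mathcal{S}$, and respond optimally to $\mu^t$ afterwards. Then $\pi^0$ minimizes $\Psi(\pi,\mu^\star)$ over all triggering policies, and (\ref{eq:twocosts}) gives
\begin{align}\label{eq:gap}
\Psi(\pi^0,\mu^0)-\Psi(\pi^3,\mu^3)=\E[\mathds{1}_{\mathcal{S}}\,g_3]-\E[\mathds{1}_{\mathcal{S}}\,g_0].
\end{align}

In the third step, we show that (\ref{eq:gap}) is positive. Let
\begin{align*}
\eta:=\int_{\mathbb{R}}(\tau-\kappa^2v^2)_+\,dv=\frac{4\tau^{3/2}}{3\kappa}=\frac{4}{300},
\end{align*}
and note that the integrand vanishes for $|v|\geq10^{-8}$. The density of $\zeta$ is less than $4$, so $0\leq g_0\leq4\eta<0.06$. Consequently, $\mathcal{S}$ lies between two crosses:
\begin{align}
\mathcal{S}&\subset\{|\alpha|\leq1.1\}\cup\{|\beta|\leq1.1\},\label{eq:outer}\\
\mathcal{S}&\supset\{|\alpha|\leq0.9\}\cup\{|\alpha|\leq5,\ |\beta|\leq0.8\}.\label{eq:inner}
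\end{align}
We integrate in the coordinates $r:=\alpha-\beta$ and $\beta$, whose Jacobian is $1$. Let $p_0:=(2\pi\cdot10^4)^{-1}$ be the maximum of the density of $(\alpha,\beta)$.

For fixed $r$, (\ref{eq:outer}) confines $\beta$ to two intervals of length $2.2$ centered at $-r$ and $0$. Their union has length at most $2.2+|r|$. Since $\E|\zeta|\leq0.1$,
\begin{align*}
\E[\mathds{1}_{\mathcal{S}}\,g_0]&\leq p_0\E\int_{\mathbb{R}}(2.2+|r|)\big(\tau-\kappa^2(r+\zeta)^2\big)_+\,dr\\
&\leq p_0\eta\,\big(2.2+\E|\zeta|+10^{-8}\big)<2.4\,p_0\eta.
\end{align*}

For fixed $r\in[2,4]$, (\ref{eq:inner}) shows that $\mathcal{S}$ contains the segments $|\beta+r|\leq0.9$ and $|\beta|\leq0.8$. They are disjoint and have total length $3.4$ in $\beta$. On both, $|\alpha|\leq5$ and $|\beta|\leq5$, so the density of $(\alpha,\beta)$ is at least $0.99\,p_0$, and $100(\beta^2-1)_+\leq0.01\tau$. Thus
\begin{align*}
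\E[\mathds{1}_{\mathcal{S}}\,g_3]\geq3.4\cdot0.99\,p_0\E\int_2^4\big(0.99\tau-\kappa^2(r+\zeta-3)^2\big)_+\,dr.
\end{align*}
When $|\zeta|\leq0.9$, the integral equals $0.99^{3/2}\eta>0.98\,\eta$. By Chebyshev's inequality, this event has probability greater than $0.98$. Therefore,
\begin{align*}
\E[\mathds{1}_{\mathcal{S}}\,g_3]\geq3.4\cdot0.99\cdot0.98^2\,p_0\eta>3.2\,p_0\eta.
\end{align*}
So (\ref{eq:gap}) exceeds $0.8\,p_0\eta$, and by Lemma~\ref{lem:reduce} we can take $(\pi',\mu')=(\pi^3,\mu^3)$.

In the final step, we pass to larger $n$ and $N$. To increase $n$, append independent state coordinates that are not actuated, measured, or penalized. To increase $N$, append stages $k\geq4$ with $B_k=0$, $Q_{k+1}=0$, and $R_k=\ell_k=1$. Then $H_k=0$ for $k\geq3$, the event trigger is silent from time $3$ on, and the calculation above is unchanged. By Remark~\ref{rem:mu}, Statement~\ref{st} fails for these systems.
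\end{proof}

\begin{remark}
The failure is not caused by the singular matrices in the example. The least value of $\Psi$ against $\mu^t$ is obtained by finitely many minima and Gaussian expectations of bounded continuous functions, so it is continuous in the data. The strict inequality thus survives small perturbations, including those that make every $C_k$ invertible and every $Q_k$ positive definite. The constants were chosen for ease of verification, and the gap in $\Phi$ that we certify is only about $2\cdot10^{-8}$.
\end{remark}

\begin{remark}
The proof in \cite{global} breaks down in its third step. That step posits a symmetric trigger whose probability mass on silence is at least as concentrated as that of a given trigger, when both are viewed through a linear map $T_k$ that changes with $k$. The existence of such a trigger is not established, and concentration under one map does not imply concentration under the next. The conclusion of that step is what Theorem~\ref{thm:counter} contradicts. The Nash equilibrium of \cite{voi} is not contradicted, because our improvement changes both policies.
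\end{remark}

We now determine what is optimal in general. Between two packets, the controller learns nothing except that the silence continues, so its offsets can be listed in advance.

\begin{definition}[Plans and their values]
A plan is a sequence $c=(c_0,\dots,c_{N-1})$ of vectors in $\mathbb{R}^m$. Starting from $F^c_N:=0$ and $U_N:=0$, define, for $k=N-1,\dots,0$,
\begin{align*}
G^c_k(z)&:=|H_kz-c_k|^2+\E F^c_{k+1}(A_kz+\xi_{k+1}),\\
F^c_k(z)&:=\min\{\theta_k+U_{k+1},\,G^c_k(z)\},\\
U_k&:=\inf_c\E F^c_k(\xi_k).
\end{align*}
\end{definition}

By induction, $F^c_k(z)$ is nonnegative, bounded, and continuous in $(z,c)$, and it depends on $c$ only through $c_k,\dots,c_{N-1}$. Let $s_k$ be the time at which the latest packet in $\mathcal{I}^c_k$ arrived, with $s_k:=0$ if there is none.

\begin{theorem}\label{thm:general}
For every system and every $s\in\mathbb{N}_{[0,N-1]}$, the infimum $U_s$ is attained by a plan $c^s$. The deterministic profile given by $u_0=-L_0m_0$, $\delta_N=0$, and, for $k\in\mathbb{N}_{[0,N-1]}$ with $c=c^{s_k}$,
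\begin{equation}\label{eq:profile}
\begin{aligned}
\delta_k&=\mathds{1}_{G^c_k(z_k)-\theta_k-U_{k+1}\geq0},\\
u_{k+1}&=-L_{k+1}\bar{x}_{k+1}-(1-\delta_k)\Lambda_{k+1}^{-1/2}c_k,
\end{aligned}
\end{equation}
is globally optimal, and it satisfies $u_k=-L_k\hat{x}_k$ almost surely. If the zero plan attains $U_s$ for every $s$, then Statement~\ref{st} holds.
\end{theorem}

\begin{remark}
The quantity $G^c_k(z_k)-\theta_k-U_{k+1}$ is the value of information under the optimal plan. The threshold rule, certainty equivalence, and the optimality of deterministic policies thus hold for every system. What must be given up in general is the formula (\ref{eq:voi}), which is symmetric about the origin, and the estimator (\ref{eq:filter}).
\end{remark}

\begin{proof}
In the first step, we show that $U_s$ is attained. Take a minimizing sequence of plans $c^{(i)}$. After passing to a subsequence, each component $c^{(i)}_k$ either converges or tends to infinity in norm. Let $c_k$ be the limit in the first case and $0$ in the second. We claim that $\liminf_iF^{c^{(i)}}_k(z)\geq F^c_k(z)$ for all $k$ and $z$. If $|c^{(i)}_k|\to\infty$, the left side is $\theta_k+U_{k+1}\geq F^c_k(z)$. Otherwise, the claim for $k$ follows from that for $k+1$ by Fatou's lemma. One more use of Fatou's lemma gives $\E F^c_s(\xi_s)\leq U_s$.

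In the second step, we show that $\Psi\geq U_0$ for every profile, with equality for (\ref{eq:profile}). By conditioning on the seeds, we may assume that the profile is deterministic. Let $\mathcal{F}_k$ be the $\sigma$-field of the innovations up to time $k$, with $\mathcal{F}_{-1}$ trivial. Then $\mathcal{I}^e_k$ and $\mathcal{I}^c_{k+1}$ are $\mathcal{F}_k$-measurable.

Let $c(k)$ list the offsets $d_k,\dots,d_{N-1}$ that the controller would use if no packet were sent from time $k$ on. This plan is a function of $\mathcal{I}^c_k$, and so it is $\mathcal{F}_{k-1}$-measurable. Let $\Psi_k$ be the sum of the terms with indices $k,\dots,N-1$ in the sum defining $\Psi$. We claim that
\begin{align}\label{eq:induction}
\E[\Psi_k|\mathcal{F}_k]\geq F^{c(k)}_k(z_k).
\end{align}
Both sides vanish for $k=N$. If (\ref{eq:induction}) holds for $k+1$, then
\begin{align*}
\E[\Psi_k|\mathcal{F}_k]\geq\theta_k\delta_k+\big|(1-\delta_k)H_kz_k-d_k\big|^2+\E\big[F^{c(k+1)}_{k+1}(z_{k+1})\big|\mathcal{F}_k\big].
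\end{align*}
If $\delta_k=0$, then $d_k$ is the first entry of $c(k)$ and $c(k+1)$ consists of the remaining entries, so the right side equals $G^{c(k)}_k(z_k)$. If $\delta_k=1$, then $z_{k+1}=\xi_{k+1}$ is independent of $\mathcal{F}_k$, while $c(k+1)$ is $\mathcal{F}_k$-measurable, so the right side is at least $\theta_k+U_{k+1}$. This proves (\ref{eq:induction}). Since $c(0)$ is deterministic,
\begin{align*}
\Psi\geq\E\Psi_0\geq\E F^{c(0)}_0(\xi_0)\geq U_0.
\end{align*}
For the profile (\ref{eq:profile}), each inequality in this step is an equality. By Lemma~\ref{lem:reduce}, this profile is globally optimal.

In the third step, we prove certainty equivalence. Fix the triggering policy in (\ref{eq:profile}). By (\ref{eq:z}), the variables $z_k$ and $\delta_k$ are then functions of $\xi_0,\dots,\xi_k$ that do not depend on the control policy. A packet sent at time $j$ carries $\bar{x}_j+z_j$. Hence, under every deterministic control policy, $\mathcal{I}^c_{k+1}$ generates the same $\sigma$-field
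\begin{align*}
\mathcal{G}_k:=\sigma(\delta_j,\ \delta_jz_j:\ j\leq k).
\end{align*}
We can therefore replace $d_k$ by any $\mathcal{G}_k$-measurable vector without changing the other terms of $\Psi$, and optimality forces $d_k=\E[(1-\delta_k)H_kz_k|\mathcal{G}_k]$. On the other hand, the expression for $x_{k+1}-\bar{x}_{k+1}$ in the proof of Lemma~\ref{lem:reduce} gives
\begin{align}\label{eq:bias}
\hat{x}_{k+1}-\bar{x}_{k+1}=A_k\E[(1-\delta_k)z_k|\mathcal{G}_k].
\end{align}
Together, these identities give $u_{k+1}=-L_{k+1}\hat{x}_{k+1}$. Also, $\hat{x}_0=m_0$.

In the final step, suppose that we can take $c^s=0$ for every $s$. The control policy is then $\mu^\star$, and $F^0_k$ and $G^0_k$ are even by induction. Consider the event that $s_k=s$ and $\delta_k=0$. Reversing the signs of $\xi_s,\dots,\xi_k$ preserves the joint law of $\xi_0,\dots,\xi_k$. It also preserves this event and, on it, the generators of $\mathcal{G}_k$, while it reverses the sign of $z_k$. Thus (\ref{eq:bias}) vanishes. This gives $\hat{x}_k=\bar{x}_k$ and $\tilde{e}_k=z_k$, and hence (\ref{eq:filter}).

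Since $U_{k+1}=\E F^0_{k+1}(\xi_{k+1})$, the recursion for $F^0_k$ is the dynamic program of the event trigger against $\mu^\star$. By (\ref{eq:stage}), $V^e_k$ equals $F^0_k(z_k)$ plus a constant. Therefore,
\begin{align*}
\varrho_k=\E F^0_{k+1}(A_kz+\xi_{k+1})\big|_{z=\tilde{e}_k}-U_{k+1},
\end{align*}
which is even in $\tilde{e}_k$. As $H_k^TH_k=A_k^T\Gamma_{k+1}A_k$, the quantity $G^0_k(z_k)-\theta_k-U_{k+1}$ is exactly (\ref{eq:voi}). At the last stage, $\voi_N=-\theta_N$, so the rule $\delta_N=\mathds{1}_{\voi_N\geq0}$ costs the same as $\delta_N=0$.
\end{proof}

It remains to find conditions under which the zero plan is optimal.

\begin{theorem}\label{thm:valid}
Statement~\ref{st} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $N\leq2$;
\item[(ii)] the system is isotropic, that is, $A_k^TA_k$, $H_k^TH_k$, and $\Sigma_k$ are multiples of the identity for all $k\in\mathbb{N}_{[0,N-1]}$. This is always so when $n=1$.
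\end{enumerate}
\end{theorem}

\begin{remark}
By Theorems~\ref{thm:counter} and~\ref{thm:valid}, Statement~\ref{st} holds for all systems of dimension $n$ and horizon $N$ if and only if $n=1$ or $N\leq2$.
\end{remark}

\begin{proof}
Put $f^c_N:=0$ and $f^c_k:=\theta_k+U_{k+1}-F^c_k$ for $k<N$. Then
\begin{align}\label{eq:gain}
f^c_k(z)=\big(r_k-|H_kz-c_k|^2+\E f^c_{k+1}(A_kz+\xi_{k+1})\big)_+
\end{align}
for constants $r_k$ that do not depend on $c$. By Theorem~\ref{thm:general}, it suffices to show, for arbitrary real $r_k$, every plan $c$, and every $s<N$, that
\begin{align}\label{eq:goal}
\E f^c_s(\xi_s)\leq\E f^0_s(\xi_s).
\end{align}

In case (i), we have $s+1\geq N-1$. Thus $f^c_{s+1}(z)$ is the positive part of an even concave function of $(z,c)$, and so it is even and log-concave. By Lemma~\ref{lem:prekopa}, the function $\psi(z,c):=\E f^c_{s+1}(A_sz+\xi_{s+1})$ is even and log-concave as well. The function $\phi(z,c):=|H_sz-c_s|^2-r_s$ is even and convex, and
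\begin{align*}
f^c_s(z)=(\psi-\phi)_+=\int_{\mathbb{R}}\mathds{1}_{\phi(z,c)<t<\psi(z,c)}\,dt.
\end{align*}
For each $t$, the integrand is the indicator of a symmetric convex set of pairs $(z,c)$. By Lemma~\ref{lem:prekopa}, its expectation at $z=\xi_s$ is an even log-concave function $q(c)$. Hence $q(0)\geq\sqrt{q(c)q(-c)}=q(c)$, which is a form of Anderson's inequality~\cite{anderson}. Integrating over $t$ gives (\ref{eq:goal}).

In case (ii), write $H_k^TH_k=\gamma_kI$. Projecting $c_k$ onto the range of $H_k$ shows that $|H_kz-c_k|^2\geq\gamma_k|z-c'_k|^2$ for some $c'_k\in\mathbb{R}^n$. We may therefore assume that the quadratic term in (\ref{eq:gain}) is $\gamma_k|z-c_k|^2$, since this can only increase $f^c_k$ and leaves $f^0_k$ unchanged. Both sides of (\ref{eq:goal}) are continuous in $A_k$, $\gamma_k$, and $\Sigma_k$, so we may also assume that none of these is zero. Then $f^c_k$ has compact support, and $\xi_k$ has a radially decreasing density $\varphi_k$. We prove by backward induction that
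\begin{align}\label{eq:major}
\int q\,(f^c_k)^*\leq\int q\,f^0_k\quad\text{for every bounded radially nonincreasing }q\geq0.
\end{align}
This is trivial for $k=N$. Assume it for $k+1$. Since $q$ is a mixture of indicators of centered balls, it suffices to take $q=\mathds{1}_{\mathcal{B}}$ for one such ball $\mathcal{B}$. Take a set with the volume of $\mathcal{B}$ on which $f^c_k$ is largest, and remove the zeros of $f^c_k$ from it. The resulting set $\mathcal{E}$ satisfies $\mathcal{E}^*\subset\mathcal{B}$ and $\int_{\mathcal{B}}(f^c_k)^*=\int_{\mathcal{E}}f^c_k$. By (\ref{eq:gain}),
\begin{align*}
\int_{\mathcal{E}}f^c_k&=\int_{\mathcal{E}}\Big(r_k-\gamma_k|z-c_k|^2+\int\varphi_{k+1}(y-A_kz)\,f^c_{k+1}(y)\,dy\Big)dz\\
&\leq\int_{\mathcal{E}^*}\Big(r_k-\gamma_k|z|^2+\int\varphi_{k+1}(y-A_kz)\,(f^c_{k+1})^*(y)\,dy\Big)dz\\
&\leq\int_{\mathcal{E}^*}\Big(r_k-\gamma_k|z|^2+\int\varphi_{k+1}(y-A_kz)\,f^0_{k+1}(y)\,dy\Big)dz\ \leq\ \int_{\mathcal{B}}f^0_k.
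\end{align*}
The first inequality uses the fact that a ball has the least second moment among sets of a given volume, together with Riesz's inequality (Lemma~\ref{lem:riesz}) in the variable $A_kz$. Note that $(A_k\mathcal{E})^*=A_k\mathcal{E}^*$ by isotropy. The second inequality is (\ref{eq:major}) for $k+1$ with $q(y)=\int_{\mathcal{E}^*}\varphi_{k+1}(y-A_kz)\,dz$. This function is rotation invariant and, by Lemma~\ref{lem:prekopa}, log-concave, so it is radially nonincreasing. The third inequality follows from (\ref{eq:gain}) and $f^0_k\geq0$. This proves (\ref{eq:major}). Finally, the Hardy--Littlewood inequality and (\ref{eq:major}) give
\begin{align*}
\int\varphi_sf^c_s\leq\int\varphi_s(f^c_s)^*\leq\int\varphi_sf^0_s,
\end{align*}
which is (\ref{eq:goal}).
\end{proof}

\section{Conclusion}\label{sec4}
We reduced the rate-regulation tradeoff to the choice of the offsets that the controller applies during silence, and obtained a globally optimal solution for every system. The symmetric solution of \cite{global} corresponds to zero offsets. It is optimal for scalar systems, for isotropic systems, and for horizons $N\leq2$, but it can be strictly suboptimal as soon as $n\geq2$ and $N\geq3$. Our counterexample is time varying and its certified gap is small. We leave open how large the gap can be, and whether it can occur for time-invariant systems.

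\section*{Appendix}
We state here the classical results used above. The first is the Kalman filter under feedback; see \cite[Ch.~7]{kumar}.

\begin{lemma}[Kalman filter]\label{lem:kalman}
Starting from $M_0$, define
\begin{gather*}
K_k:=M_kC_k^T(C_kM_kC_k^T+V_k)^{-1},\qquad \Sigma_k:=K_kC_kM_k,\\
M_{k+1}:=A_k(M_k-\Sigma_k)A_k^T+W_k.
\end{gather*}
The innovations $\nu_0:=y_0-C_0m_0$ and $\nu_{k+1}:=y_{k+1}-C_{k+1}(A_k\check{x}_k+B_ku_k)$ and the errors $\check{e}_k:=x_k-\check{x}_k$ are centered Gaussian vectors. They are functions of $x_0$ and the noises that do not depend on the policies. The innovations are mutually independent, and so are $\check{e}_k$, $w_k$, and $(\nu_0,\dots,\nu_k)$. With $\xi_k:=K_k\nu_k\sim\mathcal{N}(0,\Sigma_k)$,
\begin{align*}
\check{x}_0=m_0+\xi_0,\qquad \check{x}_{k+1}=A_k\check{x}_k+B_ku_k+\xi_{k+1}.
\end{align*}
\end{lemma}

The next two results are needed only for Theorem~\ref{thm:valid}. For their proofs, see \cite{prekopa} and \cite[Theorems 3.4 and 3.7]{lieb}.

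\begin{lemma}[Pr\'ekopa]\label{lem:prekopa}
If $q(x,y)$ is log-concave on $\mathbb{R}^i\times\mathbb{R}^j$ and integrable in $x$ for each $y$, then $y\mapsto\int q(x,y)\,dx$ is log-concave. In particular, if $q$ is bounded and log-concave and $\xi$ is a centered Gaussian vector, then $y\mapsto\E q(\xi,y)$ is log-concave, as one sees by writing $\xi$ as a linear image of a standard Gaussian vector.
\end{lemma}

\begin{lemma}[Hardy--Littlewood and Riesz]\label{lem:riesz}
If $f,g,h\geq0$ are measurable functions on $\mathbb{R}^n$ that vanish at infinity, then $\int fg\leq\int f^*g^*$ and
\begin{align*}
\iint f(x)\,g(y-x)\,h(y)\,dx\,dy\leq\iint f^*(x)\,g^*(y-x)\,h^*(y)\,dx\,dy.
\end{align*}
\end{lemma}

\end{document}
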